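\documentclass{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\eps}{\epsilon}
\newcommand{\wB}{\widetilde{B}}

\begin{document}

\title[The Covering Radius of Unitary Designs]{Paley--Wiener Functions in
Large Rank and the Covering Radius of Unitary Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how large a ball can be missed by a unitary $t$--design in
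dimension $d$. As $d\to\infty$, uniformly in $t$, its radius is
asymptotic to $\pi d^2/(d^2+4t)$. Thus designs become $\eps$--nets at
order $t\asymp d^2/\eps$. This settles a problem of Oszmaniec, Sawicki
and Horodecki, with the sharp constant. The same formula holds for the
orthogonal and symplectic groups. The proofs pass between central
functions and Paley--Wiener functions of one variable, in a way that
keeps the radius of the support independent of the rank.
\end{abstract}
\maketitle

\section*{Introduction}
\noindent
A unitary $t$--design is a probability measure on the projective unitary
group $\PU(d)$ that agrees with Haar measure on polynomials of degree $t$
in $U$ and degree $t$ in $\overline U$. An $\eps$--net is a subset that
comes within $\eps$ of every point. Here the distance from $U$ to $V$ is
half the length of the shortest arc containing the eigenvalues of
$U^{-1}V$. When that number $\eps$ is at most $\pi/2$, the diamond norm
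distance between the corresponding quantum channels is $2\sin\eps$. If
$t$ is large, the support of a $t$--design has to be an $\eps$--net. The
problem is to say how large $t$ must be.

Let $\eps_d(t)$ be the supremum of the radii of open balls that miss the
support of some $t$--design. We prove that
\[
\eps_d(t)=\frac{\pi d^2}{d^2+4t}\,
\Bigl(1+O\bigl(\sqrt{(\log d)/d}\,\bigr)\Bigr)
\]
with an absolute implied constant. So the transition takes place at
$t\sim\frac{d^2}{4}\bigl(\frac{\pi}{\eps}-1\bigr)$. We also show that the
design need only be accurate to within $(c\eps)^{d^2-1}$, and that this
is best possible apart from the constant $c$. See Theorems
\ref{th-main}, \ref{th-classical} and \ref{th-expander} below.

The problem comes from Oszmaniec, Sawicki and Horodecki \cite{OSH}. Up to
logarithms, they showed that order $t\simeq d^{5/2}/\eps$ and accuracy
$(\eps^{3/2}/d)^{d^2}$ suffice. They also showed that $t$ must grow at
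least like $d^2$ for fixed $\eps$, and like $1/\eps$ for fixed $d$. The
true order was left open. S{\l}owik, Reardon-Smith and Sawicki \cite{SRS}
relaxed the accuracy to about $(\eps/\sqrt d\,)^{d^2-1}$, with the same
power $d^{5/2}$. Recently Brakerski and Yuen \cite{BY} used channel
tomography to reach $t\simeq d^2/\eps^2$ for a relaxed notion of net. For
the related problem of estimating an unknown unitary channel, Haah,
Kothari, O'Donnell and Tang \cite{HKOT} found that the optimal number of
queries has order $d^2/\eps$.

We take the viewpoint of rank--independent supports from the work of \'Olafsson and Wolf \cite{OW} on
limits of symmetric spaces, which builds on Gonzalez \cite{Gon} and
Cowling \cite{Cow}. There the Weyl character formula turns central
functions on a classical group into Paley--Wiener functions on a
Euclidean space. The admissible radius of support does not depend on the
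rank, and one moves between ranks by extending and restricting those
Euclidean functions. The surjectivity theorems of \cite{OW} give no
estimates in the rank, so we prove the estimates here.
For the upper bound we go from rank one to rank $d$ by an exterior power,
which keeps the eigenvalues in a prescribed arc. For the lower bound we
restrict from rank $d$ to a line, where the zeros of the Weyl denominator
compete with the exponential type. The two arguments give the same
constant.

In Section \ref{sec1} we prove three lemmas in one variable. In Section
\ref{sec2} we fix the notation for designs and set up the passage from
the group to the torus.

In Section \ref{sec3} we construct a polynomial that has positive mean
and is nonpositive outside a given ball. The main result is Theorem
\ref{th-upper}. Bounding the covering radius by such a polynomial is the
classical method for spherical designs \cite{FL,Yu}, and polynomial
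kernels are also the tool of \cite{OSH,SRS}. The highest weights in our
kernel lie near a multiple of $\rho$. Weights of that staircase shape
were used for estimation in the Hilbert--Schmidt norm by Kahn \cite{Ka}
and by Yang, Renner and Chiribella \cite{YRC}.

In Section \ref{sec4} we show that below the critical degree no central
polynomial can concentrate on the ball. This produces designs with a hole
and completes the proof of Theorem \ref{th-main}. In Section \ref{sec5}
we treat the other three classical series.

Finally, in Section \ref{sec6} we compare exact designs with three
standard kinds of approximate design. Theorem \ref{th-expander} improves
the results of \cite{OSH,SRS}, and Theorem \ref{th-channel} improves the
order in \cite{BY}.

\section{Paley--Wiener Functions of One Variable}\label{sec1}
\noindent
This section contains all the analysis that we need on the line. We write
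$\widehat w(\xi)=\int w(x)e^{-i\xi x}dx$ and $\log^+=\max(\log,0)$. The
letters $C$ and $c$ denote positive absolute constants, whose values may
change from line to line.

The first lemma uses the cutoff functions of Ehrenpreis; compare
\cite[Section 1.4]{Ho}.

\begin{lemma}\label{le-window}
Let $r,\tau>0$ with $r+\tau\leqq\pi$, let $m\geqq2$ be an integer, and put
$b=2em/\tau$. There is an even continuous function $w$ with
$0\leqq w\leqq1$, equal to $1$ on $[-r,r]$ and to $0$ outside
$(-r-\tau,r+\tau)$, that has the following property. Let $\omega\in\R$
and let $\Lambda$ be $\Z$ or $\Z+\frac12$. Then on $[-\pi,\pi]$
\[
w(\theta)e^{i\omega\theta}=\frac1{2\pi}
\sum_{\ell\in\Lambda,\ |\ell-\omega|\leqq b}
\widehat w(\ell-\omega)e^{i\ell\theta}+R(\theta),
\]
where $|R|\leqq e^{-m}$ and
$\int_{-\pi}^{\pi}|R|^2\,d\theta\leqq\tau e^{-2m}$.
\end{lemma}

\begin{proof}
Convolve the characteristic function of $[-r-\tau/2,\,r+\tau/2]$ with $m$
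copies of the uniform probability density on $[-\tau/2m,\,\tau/2m]$. The
result $w$ has the stated support, and
\[
|\widehat w(\xi)|\leqq\frac2{|\xi|}\Bigl(\frac{2m}{\tau|\xi|}\Bigr)^m
=\frac{2e^{-m}}{|\xi|}\Bigl(\frac b{|\xi|}\Bigr)^m .
\]
Expand $we^{i\omega\theta}$ in the orthogonal basis
$\{e^{i\ell\theta}\}_{\ell\in\Lambda}$ and let $R$ be the part with
$|\ell-\omega|>b$. Since $b>2$, comparison with an integral gives
\[
|R|\leqq\frac1{2\pi}\sum_{|\ell-\omega|>b}|\widehat w(\ell-\omega)|
\leqq\frac2\pi\Bigl(\frac1b+\frac1m\Bigr)e^{-m}\leqq e^{-m}.
\]
Each term of the sum is at most $2e^{-m}/b$. Parseval's formula now gives
$\int|R|^2\leqq2e^{-2m}/b\leqq\tau e^{-2m}$.
\end{proof}

\begin{lemma}\label{le-jensen}
Let $g$ be a finite linear combination of exponentials $e^{ikz}$ with
$-T\leqq k\leqq T$. Assume that $|g|\leqq1$ on $\R$ and $g(0)\ne0$. Let
$z_1,\dots,z_s$ be zeros of $g$, each listed at most as often as its
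multiplicity. Then for every $L>0$
\[
\log|g(0)|\leqq\frac{TL}\pi-\sum_j\log^+\frac L{2|z_j|}\,.
\]
\end{lemma}

\begin{proof}
The Phragm\'en--Lindel\"of principle gives
$|g(z)|\leqq e^{T|\mathrm{Im}\,z|}$. The mean of $|\mathrm{Im}\,z|$ on the
circle $|z|=L/2$ is $L/\pi$. Apply Jensen's formula on that circle.
\end{proof}

\begin{lemma}\label{le-energy}
Let $d\geqq2$, $L>0$ and $x_1,\dots,x_d\in[-\eps,\eps]$. Let
$J\subset\{1,\dots,d\}^2$ omit at most $2d$ pairs. Then
\[
\sum_{(i,j)\in J}\log^+\frac L{|x_i-x_j|}\geqq
\frac{2Ld^2}{2\eps+L}-7d\log d\,.
\]
\end{lemma}

\begin{proof}
Put $h_u(x)=\max(1-|x|/u,0)$. Direct integration gives
\begin{equation}\label{eq-polya}
\log^+\frac L{|x|}=h_L(x)+\int_0^Lh_u(x)\,\frac{du}u\,.
\end{equation}
Let $0<u\leqq L$, and let $n_u(x)$ be the number of $j$ with
$|x_j-x|\leqq u/2$. This function has integral $ud$ and is supported in an
interval of length $2\eps+L$. By the Cauchy--Schwarz inequality,
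\[
\sum_{i,j}h_u(x_i-x_j)=\frac1u\int n_u(x)^2\,dx\geqq\frac{ud^2}{2\eps+L}\,.
\]
The omitted pairs contribute at most $2d$ to this sum. Insert the bound in
(\ref{eq-polya}), keeping only $L/d\leqq u\leqq L$ in the integral. The
sum in the lemma is then at least
\[
\frac{(2L-L/d)\,d^2}{2\eps+L}-2d(1+\log d)\geqq
\frac{2Ld^2}{2\eps+L}-d(3+2\log d),
\]
and $3+2\log d\leqq7\log d$ for $d\geqq2$.
\end{proof}

\section{Central Functions and Designs on Unitary Groups}\label{sec2}
\noindent
Here we recall the harmonic analysis of $\U(d)$ in the form needed later.
We assume $d\geqq2$ and put
\[
\eta=\sqrt{(\log d)/d}\,,\qquad\text{so that }0<\eta<\tfrac23\,.
\]
Haar measures have total mass one, and $\T$ is the group of scalar
matrices in $\U(d)$. We identify functions and measures on $\PU(d)$ with
$\T$--invariant ones on $\U(d)$.

Write the eigenvalues of $U$ as $e^{i\theta_j}$ with
$|\theta_j|\leqq\pi$. For $0<\eps\leqq\pi$ let
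\[
B_\eps=\{U\mid |\theta_j|<\eps\text{ for all }j\}
\quad\text{and}\quad\wB_\eps=\T B_\eps\,.
\]
The open ball in $\PU(d)$ with center $V$ and radius $\eps$ is
$V\wB_\eps$. In the torus $(\R/2\pi\Z)^d$, a point of $\wB_\eps$ has one
coordinate from which all the others are reached by a positive rotation
of less than $2\eps$. Therefore
\begin{equation}\label{eq-arc}
\text{the part of the torus in }\wB_\eps\text{ has measure at most }
d\,(\eps/\pi)^{d-1}.
\end{equation}

The irreducible representations $\pi_\lambda$ are indexed by the
nonincreasing sequences $\lambda\in\Z^d$. Denote their characters by
$\chi_\lambda$ and their degrees by $\deg(\lambda)$. Let $\cP_n$ be the
space of polynomials of total degree at most $n$ in the entries of $U$
and $\overline U$. It is spanned by the matrix coefficients of the
$\pi_\lambda$ with $\|\lambda\|_1=\sum|\lambda_j|\leqq n$. Its subspace
$\cP_n^\T$ of $\T$--invariants corresponds to $\sum\lambda_j=0$. In
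particular $\cP_{2t}^\T$ is spanned by the matrix coefficients of
$U^{\otimes t}\otimes\overline U{}^{\otimes t}$. A probability measure
$\nu$ on $\PU(d)$ is a \textit{$t$--design} if
\[
\int f\,d\nu=\int f\,dU\quad\text{for all }f\in\cP_{2t}^\T\,.
\]
As in \cite{OSH}, we do not require $\nu$ to be a uniform measure on a
finite set.

Let $\rho_j=\frac{d+1}2-j$ and $\Lambda=\Z+\rho_1$. Note that
$\|\rho\|_1\leqq d^2/4$. For $\ell\in\Lambda^d$ put
$A_\ell(\theta)=\det(e^{i\ell_j\theta_k})$. Weyl's formulas say that
$\chi_\lambda=A_{\lambda+\rho}/A_\rho$, and that Haar measure on conjugacy
classes has density $|A_\rho|^2/d!$, where
\begin{equation}\label{eq-weyl}
|A_\rho(\theta)|^2=\prod_{i<j}4\sin^2\frac{\theta_i-\theta_j}2\,.
\end{equation}
Thus $p\mapsto pA_\rho/\sqrt{d!}$ is an isometry from the central
functions in $L^2(\U(d))$ onto the $d^{\text{th}}$ exterior power of
$L^2([-\pi,\pi],d\theta/2\pi)$. It carries functions supported in $B_\eps$
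to functions supported in $(-\eps,\eps)^d$. The interval is the same for
every $d$. This is what allows us to build central functions in any rank
from the functions of Lemma \ref{le-window}.

\begin{lemma}\label{le-wedge}
Let $\omega_1>\dots>\omega_d$. Let $\psi_1,\dots,\psi_d$ be linearly
independent, where $\psi_j$ is a combination of the $e^{i\ell\theta}$ with
$\ell\in\Lambda$ and $|\ell-\omega_j|\leqq b$. Let $p$ be the central
function of norm one for which $pA_\rho$ is a multiple of
$\det(\psi_j(\theta_k))$. Then the following hold.
\begin{enumerate}
\item $p$ is a combination of the $\chi_\lambda$ with
$\|\lambda+\rho-\omega\|_\infty\leqq b$.
\item If $h$ is bounded and $\int h|\psi|^2\leqq\gamma\int|\psi|^2$ for all
$\psi$ in the span of the $\psi_j$, then
$\int|p(U)|^2\sum_kh(\theta_k)\,dU\leqq\gamma d$.
\end{enumerate}
\end{lemma}

\begin{proof}
By multilinearity the determinant is a combination of the $A_\ell$ with
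distinct $\ell_j$ and $\|\ell-\omega\|_\infty\leqq b$. As $\omega$ is
decreasing, that inequality survives when $\ell$ is put in decreasing
order. This proves (1). For (2) replace the $\psi_j$ by an orthonormal
basis $e_1,\dots,e_d$ of their span. Expanding the determinant shows that
the integral equals $\sum_j(he_j,e_j)$.
\end{proof}

\section{Polynomial Kernels and the Covering Theorem}\label{sec3}
\noindent
We now apply Lemmas \ref{le-window} and \ref{le-wedge} to a dilate of the
Weyl denominator. Fix $0<\eps\leqq\pi$ and set
\begin{equation}\label{eq-param}
\tau=\frac{\eta\eps}4,\quad r=\eps-2\tau,\quad N=\frac\pi r,\quad
m=\lceil5\log d\rceil,\quad b=\frac{2em}\tau\,.
\end{equation}
Then $\tau\leqq r$ and $1<N\leqq(1+\eta)\pi/\eps$. Since
$m\leqq6.5\log d$ and $\log d=\eta^2d$, we also have
$2<b\leqq142\,\eta d/\eps$. It follows that
\begin{equation}\label{eq-kappa}
N-1+\frac{8b}d\leqq\kappa,\quad\text{where }
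\kappa=\kappa(d,\eps):=(1+400\eta)\frac\pi\eps-1 .
\end{equation}
We have not tried to optimize the number $400$.

\begin{proposition}\label{pr-kernel}
There are a central function $p$ on $\U(d)$ with $\|p\|_2=1$, and an even
real trigonometric polynomial $q$ of degree at most $b$, with the
following properties. Put $Q(U)=\sum_kq(\theta_k)^2$.
\begin{enumerate}
\item $p$ is a combination of the $\chi_\lambda$ with
$\|\lambda-(N-1)\rho\|_\infty\leqq b$.
\item $Q\geqq1$ outside $B_\eps$.
\item $\int|p|^2Q\,dU\leqq d^{-4}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $w$ from Lemma \ref{le-window}, and let
$\psi_j=we^{iN\rho_j\theta}-R_j$ be the finite sum given there for
$\omega=N\rho_j$. Norms in this proof are those of
$L^2([-\pi,\pi],d\theta)$. Since $Nr=\pi$, the functions
$e^{iN\rho_j\theta}$ are orthogonal on $[-r,r]$, with squared norm $2r$,
and $w=1$ on that interval. Let $\psi=\sum a_j\psi_j$ with
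$\sum|a_j|^2=1$. Then $\|\sum a_jR_j\|\leqq\sqrt{d\tau}\,e^{-m}$, so
\begin{equation}\label{eq-riesz}
\|\psi\|\geqq\sqrt{2r}-\sqrt{d\tau}\,e^{-m}\geqq\sqrt r\,.
\end{equation}
In particular the $\psi_j$ are independent. Define $p$ by Lemma
\ref{le-wedge}. This gives (1). Since $w$ vanishes for $|\theta|>r+\tau$,
we also have
\begin{equation}\label{eq-leak}
\int_{|\theta|>r+\tau}|\psi|^2\leqq d\tau e^{-2m}\leqq de^{-2m}\|\psi\|^2.
\end{equation}

Apply Lemma \ref{le-window} again, with $r+\tau$ in place of $r$, with
$\omega=0$ and with $\Lambda=\Z$. Let $s$ be the resulting finite sum and
put $q=2(1-s)$. Then $|q|\leqq3$ everywhere, $|q|\leqq2e^{-m}$ for
$|\theta|\leqq r+\tau$, and $q\geqq1$ for $\eps\leqq|\theta|\leqq\pi$. The
last inequality gives (2). The first two, with (\ref{eq-leak}), give
\[
\int q^2|\psi|^2\leqq(4+9d)e^{-2m}\|\psi\|^2\leqq11d^{-9}\|\psi\|^2 .
\]
By Lemma \ref{le-wedge} the integral in (3) is at most
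$11d^{-8}\leqq d^{-4}$.
\end{proof}

\begin{corollary}\label{co-kernel}
Let $t_0=\lfloor d^2\kappa/4\rfloor$. There is a real central function
$f\in\cP_{2t_0}^\T$ such that
\[
f\leqq0\text{ outside }\wB_\eps,\qquad\int f\,dU\geqq\tfrac{15}{16},
\qquad\int|f|\,dU\leqq2 .
\]
\end{corollary}

\begin{proof}
By Proposition \ref{pr-kernel}(1), $p$ has degree at most
$(N-1)d^2/4+db$. The function $Q$ is the trace of a Laurent polynomial in
$U$, so it has degree at most $2b$. By (\ref{eq-kappa}),
\[
(N-1)\frac{d^2}4+db+b\leqq\frac{d^2}4\Bigl(N-1+\frac{8b}d\Bigr)
\leqq\frac{d^2\kappa}4\,.
\]
Thus $|p|^2(1-Q)\in\cP_{2t_0}$. Let $f$ be its average over $\T$. The three
assertions follow from Proposition \ref{pr-kernel}(2) and (3).
\end{proof}

\begin{theorem}[Covering Theorem]\label{th-upper}
If $4t\geqq d^2\kappa(d,\eps)$, then every $t$--design gives positive mass
to every open ball of radius $\eps$.
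\end{theorem}

\begin{proof}
The space $\cP_{2t}^\T$ is invariant under translation, so
$\int f(V^{-1}U)\,d\nu(U)>0$ for each $V$. The integrand is nonpositive
outside $V\wB_\eps$.
\end{proof}

\section{Restriction to Lines and Designs with a Hole}\label{sec4}
\noindent
In this section we show that the degree in Theorem \ref{th-upper} cannot
be lowered. Let $f\in\cP_{2t}^\T$ be central and consider
\[
F(\theta)=f(e^{i\theta})\,|A_\rho(\theta)|^2 .
\]
This is a trigonometric polynomial on $\R^d$. Its frequencies $k\in\Z^d$
satisfy
\begin{equation}\label{eq-freq}
\sum k_j=0\quad\text{and}\quad\|k\|_1\leqq2t+2\|\rho\|_1\leqq
T:=\frac{d^2+4t}2\,.
\end{equation}
So its restriction to any line whose direction lies in $\{\pm1\}^d$ has
exponential type at most $T$. If the line starts at a point of a small
cube, it crosses many root hyperplanes nearby, and $F$ has a double zero
at each crossing.

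\begin{lemma}\label{le-small}
Let $0<\beta<1$ and $0<\eps\leqq(1-\beta)\pi d^2/(d^2+4t)$. If
$e^{i\theta}\in\wB_\eps$, then
\[
|F(\theta)|\leqq\exp\bigl(4d\log d-\tfrac14\beta^2d^2\bigr)\,\|F\|_\infty\,.
\]
\end{lemma}

\begin{proof}
We may assume that $\|F\|_\infty=1$ and $F(\theta)\ne0$. As $F$ is
$\T$--invariant, we may also assume $\theta\in[-\eps,\eps]^d$. For
$v\in\{\pm1\}^d$ put $g(z)=F(\theta+zv)$. By (\ref{eq-weyl}), each pair
$i<j$ with $v_i\ne v_j$ contributes to $g$ a factor
$\sin^2\bigl(\frac{\theta_i-\theta_j}2+v_iz\bigr)$. That factor has a
double zero of modulus $|\theta_i-\theta_j|/2$. Lemma \ref{le-jensen}
gives
\[
\log|F(\theta)|\leqq\frac{TL}\pi
-2\sum_{i<j,\ v_i\ne v_j}\log^+\frac L{|\theta_i-\theta_j|}\,.
\]
Average this over all $v$. Each pair occurs for half of the $v$, so by
Lemma \ref{le-energy}
\[
\log|F(\theta)|\leqq\frac{TL}\pi
-\frac12\sum_{i\ne j}\log^+\frac L{|\theta_i-\theta_j|}
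\leqq\frac{TL}\pi-\frac{Ld^2}{2\eps+L}+4d\log d\,.
\]
Take $L=\beta\eps$. The hypothesis gives
$TL/\pi\leqq\frac12\beta(1-\beta)d^2$, while
\[
\frac L{2\eps+L}=\frac\beta{2+\beta}\geqq\frac\beta2\Bigl(1-\frac\beta2\Bigr).
\]
The first two terms therefore add up to at most $-\beta^2d^2/4$.
\end{proof}

The gain in Lemma \ref{le-small} is exponential in $d^2$. Since $F$ has
only $d$ variables, passing from suprema to integrals costs much less.

\begin{proposition}\label{pr-mass}
Suppose that either
\[
0<\eps\leqq(1-5\eta)\frac{\pi d^2}{d^2+4t}\qquad\text{or}\qquad
0<\eps\leqq\frac\pi{6(T+1)}\,.
\]
Then $\int_{\wB_\eps}|f|\,dU\leqq\frac13\int|f|\,dU$ for every central
$f\in\cP_{2t}^\T$.
\end{proposition}

\begin{proof}
By (\ref{eq-freq}) we have $|k_j|\leqq T/2$, and $k$ is determined by its
first $d-1$ entries. So $F$ has at most $(T+1)^{d-1}$ frequencies, and
$\|F\|_\infty\leqq(T+1)^{d-1}\|F\|_1$. From (\ref{eq-arc}) and Weyl's
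integration formula,
\[
\int_{\wB_\eps}|f|\,dU\leqq\sigma\,d\,
\Bigl(\frac{(T+1)\eps}\pi\Bigr)^{d-1}\int|f|\,dU,
\]
where $\sigma\leqq1$ is the supremum of $|F|/\|F\|_\infty$ over
$\wB_\eps$. In the second case the coefficient is at most
$d\,6^{1-d}\leqq\frac13$. In the first case $5\eta<1$, so $d>3$. Here
$(T+1)\eps/\pi\leqq d^2$, and Lemma \ref{le-small} with $\beta=5\eta$
gives $\sigma\leqq d^{-2d}$. The coefficient is then at most $1/d$.
\end{proof}

\begin{corollary}\label{co-hole}
Under either hypothesis of {\rm Proposition \ref{pr-mass}} there is a
finitely supported $t$--design whose support does not meet $\wB_\eps$.
\end{corollary}

\begin{proof}
Let $Y$ be the complement of $\wB_\eps$ in $\PU(d)$. For real central
$f\in\cP_{2t}^\T$ we have $|\int_{\wB_\eps}f|\leqq\frac12\int_Y|f|$. By the
Hahn--Banach theorem there is a real function $h$ on $Y$, with
$|h|\leqq\frac12$, such that $\int_{\wB_\eps}f=\int_Yfh$ for all those
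$f$. After averaging we may assume that $h$ is central.

The positive measure $(1+h)\,dU$ on $Y$ now agrees with Haar measure on
the central elements of $\cP_{2t}^\T$. Both measures are invariant under
conjugation, so they agree on all of $\cP_{2t}^\T$, including the
constants. As $Y$ is compact, Carath\'eodory's theorem gives a finitely
supported probability measure on $Y$ with the same moments.
\end{proof}

\begin{theorem}[Covering Radius of Unitary Designs]\label{th-main}
For all $d\geqq2$ and $t\geqq1$,
\[
\max(1-5\eta,\,c)\;\frac{\pi d^2}{d^2+4t}\ \leqq\ \eps_d(t)\ \leqq\
(1+400\eta)\;\frac{\pi d^2}{d^2+4t}\,,
\]
where $\eta=\sqrt{(\log d)/d}$ and $c>0$ is an absolute constant.
\end{theorem}

\begin{proof}
Let $\eps$ be the number on the right. If $\eps>\pi$ there is nothing to
prove. Otherwise $4t=d^2\kappa(d,\eps)$, and Theorem \ref{th-upper}
applies. The lower bound with $1-5\eta$ is the first case of Corollary
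\ref{co-hole}. It gives $c=\frac12$ for all but finitely many $d$. For the
remaining $d$ use the second case.
\end{proof}

\begin{corollary}\label{co-diamond}
Let $0<\varepsilon<2$. Let $t_d(\varepsilon)$ be the least $t$ such that
the support of every $t$--design on $\PU(d)$ is an $\varepsilon$--net in
the diamond norm. Then
$c\,d^2/\varepsilon\leqq t_d(\varepsilon)\leqq C\,d^2/\varepsilon$.
As $d\to\infty$, uniformly in $\varepsilon$,
\[
t_d(\varepsilon)=\bigl(1+O(\eta)\bigr)\,\frac{d^2}4
\Bigl(\frac\pi{\arcsin(\varepsilon/2)}-1\Bigr).
\]
\end{corollary}

\begin{proof}
The diamond norm distance between the channels of $U$ and $V$ is
$2\sin\min(\dist(U,V),\pi/2)$; see \cite[Section 3.3]{Wa}. Solve the
inequalities of Theorem \ref{th-main} for $t$ at
$\eps=\arcsin(\varepsilon/2)$. Since $\eps<\pi/2$, the quantities
$\pi/\eps-1$ and $1/\varepsilon$ are comparable. For bounded $d$ the lower
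bound also uses $t_d(\varepsilon)\geqq1$.
\end{proof}

\section{The Orthogonal and Symplectic Series}\label{sec5}
\noindent
Now let $G$ be one of $\SO(2n+1)$, $\Sp(n)$ and $\SO(2n)$, with
$n\geqq2$. View it as a subgroup of $\U(d)$, where $d=2n+1$ or $d=2n$. The
eigenvalues of $U\in G$ are $e^{\pm i\theta_1},\dots,e^{\pm i\theta_n}$,
together with $1$ when $d$ is odd. The ball of radius $\eps$ about the
identity is $G\cap B_\eps$. We say that a probability measure on $G$ is a
\textit{design of degree $t$} if it agrees with Haar measure on
$\cP_t|_G$. Define $\eps_G(t)$ from these designs as before.

In the three cases
\[
\rho_j=n-j+\tfrac12,\qquad\rho_j=n-j+1,\qquad\rho_j=n-j .
\]
Thus $\|\rho\|_1=d^2/8+O(d)$. As before, $\cP_t|_G$ is spanned by the
matrix coefficients of the $\pi_\lambda$ with $\|\lambda\|_1\leqq t$. Put
$\Lambda=\Z+\rho_1$. Let $A_\ell=\det(\sin\ell_j\theta_k)$ in the first two
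cases and $A_\ell=\det(\cos\ell_j\theta_k)$ in the third. Then
$A_{\lambda+\rho}/A_\rho$ is $\chi_\lambda$ in the first two cases. In the
third it is a multiple of the sum of $\chi_\lambda$ and its image under
the diagram automorphism. So, as in \cite{OW}, in type $D$ we extend the
Weyl group by allowing all sign changes.

Up to a constant, $p\mapsto pA_\rho$ is an isometry from the central
functions invariant under all sign changes onto the $n^{\text{th}}$
exterior power of the odd functions on $[-\pi,\pi]$. In type $D$ one takes
the even functions instead. Lemma \ref{le-wedge} holds in this setting,
with the same proof.

\begin{theorem}\label{th-classical}
For these three series, uniformly in $t\geqq1$,
\[
\eps_G(t)=\bigl(1+O(\eta)\bigr)\,\frac{\pi d^2}{d^2+4t}\,.
\]
\end{theorem}

\begin{proof}
For the upper bound keep the parameters (\ref{eq-param}) and the
polynomial $q$. Replace each $\psi_j$ by its odd part, or by its even part
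in type $D$. The functions $\sin N\rho_j\theta$, respectively
$\cos N\rho_j\theta$, are orthogonal on $[-r,r]$ with squared norm at
least $r$. So (\ref{eq-riesz}) becomes $\|\psi\|\geqq\sqrt{r/2}$, and the
last member of (\ref{eq-leak}) is doubled. With
$Q=\sum_{k\leqq n}q(\theta_k)^2$ we obtain $\int|p|^2Q\leqq2d^{-4}<1$.
Hence $|p|^2(1-Q)$ has positive mean and is nonpositive outside $B_\eps$.
Its degree is at most
\[
2(N-1)\|\rho\|_1+2nb+2b\leqq
\frac{d^2}4\Bigl((1+C\eta)\frac\pi\eps-1\Bigr).
\]
Now argue as in Theorems \ref{th-upper} and \ref{th-main}.

For the lower bound let $f\in\cP_t|_G$ be central and put
$F=f|A_\rho|^2$. Its frequencies $k\in\Z^n$ satisfy
$\|k\|_1\leqq T:=t+2\|\rho\|_1$. Assume that
\begin{equation}\label{eq-Tclassical}
T\leqq(1-\beta)\pi n^2/\eps\quad\text{with }0<\beta<1 .
\end{equation}
Normalize $\|F\|_\infty=1$, and take $\theta\in[-\eps,\eps]^n$ with
$F(\theta)\ne0$. Restrict $F$ to the line $\theta+zv$, where
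$v\in\{\pm1\}^n$. Each pair $i<j$ contributes a double zero. Its modulus
is $|\theta_i-\theta_j|/2$ if $v_i\ne v_j$, and $|\theta_i+\theta_j|/2$ if
$v_i=v_j$. Lemma \ref{le-jensen}, averaged over $v$, gives
\[
\log|F(\theta)|\leqq\frac{TL}\pi-\sum_{i<j}
\Bigl(\log^+\frac L{|\theta_i-\theta_j|}
+\log^+\frac L{|\theta_i+\theta_j|}\Bigr).
\]
Apply Lemma \ref{le-energy} to the $2n$ points $\pm\theta_j$, omitting the
$4n$ pairs whose members come from the same $j$. The sum in that lemma is
four times the sum above. With $L=\beta\eps$ we get
\[
\log|F(\theta)|\leqq\frac{TL}\pi-\frac{2Ln^2}{2\eps+L}+Cd\log d
\leqq-\tfrac12\beta^2n^2+Cd\log d\,.
\]
There are at most $(2T+1)^n$ frequencies, and the cube has measure
$(\eps/\pi)^n$. The product of these two numbers is at most
$(2n^2+1)^n$. So if $\beta$ is a sufficiently large absolute multiple of
$\eta$, then $\int_{B_\eps}|f|\leqq\frac13\int_G|f|$. The proof of
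Corollary \ref{co-hole} then gives a design of degree $t$ that misses
$B_\eps$.

Finally $4T\leqq(1+C/d)(d^2+4t)$ and $4n^2\geqq(1-2/d)d^2$. Hence
(\ref{eq-Tclassical}) holds with such a $\beta$ when
$\eps=(1-C\eta)\pi d^2/(d^2+4t)$ is positive and $C$ is large enough.
\end{proof}

\begin{remark}{\rm
The upper bounds descend to every homogeneous space $G/K$ with the
quotient metric, in particular to the classical compact symmetric spaces.
Indeed, the averaging map $f\mapsto\int_Kf(\,\cdot\,k)\,dk$ preserves
degrees. So a measure on $G/K$ that integrates the right $K$--invariant
polynomials of a given degree exactly lifts to a design of that degree on
$G$. We do not claim that the resulting bound is sharp on $G/K$.}
\hfill$\diamondsuit$
\end{remark}

\section{Comparison with Approximate Designs}\label{sec6}
\noindent
We return to $\PU(d)$. Designs that come from quantum circuits are usually
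not exact, and the error can be measured in several ways. We show that
order $d^2/\eps$ suffices for the three usual ones.

Following \cite{OSH}, we call $\nu$ a \textit{$\delta$--approximate
$t$--expander} if the averages of
$U^{\otimes t}\otimes\overline U{}^{\otimes t}$ with respect to $\nu$ and
to Haar measure differ by at most $\delta$ in operator norm. Equivalently,
$\|\pi_\lambda(\nu)\|\leqq\delta$ for all $\lambda\ne0$ with
$\sum\lambda_j=0$ and $\|\lambda\|_1\leqq2t$.

\begin{lemma}\label{le-dim}
We have $\dim\cP_{2t}^\T\leqq\bigl(C(1+t/d^2)\bigr)^{d^2-1}$.
\end{lemma}

\begin{proof}
The dimension is the sum of $\deg(\lambda)^2$ over the weights that occur.
For such a weight put $\ell=\lambda+\rho$, so that
$\|\ell\|_1\leqq S:=2t+d^2/4$. The mean of $\ell_i-\ell_j$ over the pairs
$i<j$ is at most $2S/d$. Also
\[
\prod_{i<j}(j-i)=\prod_{k<d}k!\geqq\prod_{k<d}(k/e)^k\geqq(cd)^{d(d-1)/2}.
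\]
Weyl's degree formula and the inequality of arithmetic and geometric means
give $\deg(\lambda)^2\leqq(CS/d^2)^{d(d-1)}$. The number of weights is at
most $(2t+1)^{d-1}$, which is at most $C^{d^2-1}(S/d^2)^{d-1}$.
\end{proof}

\begin{theorem}\label{th-expander}
There is an absolute constant $c>0$ such that the following hold.
\begin{enumerate}
\item Let $0<\eps\leqq\pi$, $4t\geqq d^2\kappa(d,\eps)$ and
$\delta\leqq(c\eps)^{d^2-1}$. Then every $\delta$--approximate
$t$--expander gives mass at least $(c\eps)^{d^2-1}$ to every open ball of
radius $\eps$.
\item Let $0<\eps\leqq\frac14$ and $\delta=(4\eps)^{d^2-1}$. There is a
measure that is a $\delta$--approximate $t$--expander for every $t$, and
whose support misses an open ball of radius $\eps$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $f=\sum a_\lambda\chi_\lambda$ be as in Corollary \ref{co-kernel}. Put
$D=\dim\cP_{2t_0}^\T$ and $M=\sum|a_\lambda|\deg(\lambda)$. Lemma
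\ref{le-dim} gives $D\leqq(C/\eps)^{d^2-1}$. We have
$\|f\|_\infty\leqq M$, and by the Cauchy--Schwarz inequality
\[
M^2\leqq D\|f\|_2^2\leqq DM\|f\|_1 .
\]
Thus $M\leqq2D$. If $\delta\leqq1/(4D)$, then for every $V$
\[
M\,\nu(V\wB_\eps)\geqq\int f(V^{-1}U)\,d\nu(U)
\geqq\tfrac{15}{16}-\delta M\geqq\tfrac7{16}\,.
\]
So $\nu(V\wB_\eps)\geqq1/(5D)$, which proves (1).

For (2), note that $|A_\rho|^2\leqq(2\eps)^{d(d-1)}$ on $\wB_\eps$. With
(\ref{eq-arc}), this shows that the Haar measure $v$ of $\wB_\eps$ is at
most $(2\eps)^{d^2-1}\leqq\frac18$. Let $\nu$ be Haar measure conditioned
on the complement of $\wB_\eps$. For $\lambda\ne0$ we have
\[
\pi_\lambda(\nu)=-\frac1{1-v}\int_{\wB_\eps}\pi_\lambda(U)\,dU ,
\]
and this has norm at most $2v\leqq\delta$.
\end{proof}

The other two notions refer to the channel
$\Phi_\nu(X)=\int U^{\otimes t}X(U^*)^{\otimes t}\,d\nu(U)$ and to its
counterpart $\Phi$ for Haar measure. The measure $\nu$ has
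\textit{additive error} $\delta$ if
$\|\Phi_\nu-\Phi\|_\diamond\leqq\delta$. It has \textit{relative error}
$\delta$ if both $\Phi_\nu-(1-\delta)\Phi$ and $(1+\delta)\Phi-\Phi_\nu$
are completely positive. For these notions the error need not be small.

\begin{theorem}\label{th-channel}
Let $0<\eps\leqq\pi$ and $2t\geqq d^2\kappa(d,\eps)$.
\begin{enumerate}
\item If $\nu$ has relative error at most $\frac12$, then it gives
positive mass to every open ball of radius $\eps$.
\item If $\nu$ has additive error $\delta$, then the points within
distance $\eps$ of its support form a set of Haar measure at least
$1-\delta/2-d^{-4}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $p$ and $q$ from Proposition \ref{pr-kernel}. Put
$k=\lceil(N-1)(d-1)/2+b\rceil$ and $P=p\cdot\det^k$. The highest weights
in $P$ have nonnegative entries. So $P$ is a polynomial in the entries of
$U$ alone, of degree at most $dk+db$.

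Regard $q$ as a Laurent polynomial in $e^{i\theta}$. Then $Q(U)$ is the
squared Hilbert--Schmidt norm of the matrix polynomial
$U^{\lfloor b\rfloor}q(U)$. Therefore $|p|^2=|P|^2$ and
$|p|^2Q=\sum_a|P_a|^2$, where $P$ and the $P_a$ are polynomials in the
entries of $U$. By (\ref{eq-kappa}) their degrees are at most
\[
dk+db+2b\leqq(N-1)\frac{d^2}2+4db\leqq\frac{d^2\kappa}2\leqq t .
\]

For (1), let $H$ be a polynomial in the entries of $U$. We claim that if
$\deg H\leqq t$, then
\[
\tfrac12\int|H|^2\,dU\leqq\int|H|^2\,d\nu\leqq\tfrac32\int|H|^2\,dU .
\]
If $H$ is homogeneous of degree $t$, this is the hypothesis applied to the
Choi matrices of the two channels. Lower degrees follow on multiplying by
powers of $\sum|U_{ij}|^2=d$. Distinct homogeneous components are
orthogonal for every $\T$--invariant measure, so the claim follows. Apply
it to the translates of $P$ and of the $P_a$. For every $V$ we get
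\[
\int\bigl(|p|^2(1-Q)\bigr)(V^{-1}U)\,d\nu(U)\geqq
\tfrac12-\tfrac32d^{-4}>0 ,
\]
and the integrand is nonpositive outside $V\wB_\eps$.

For (2) we follow the tomography argument of \cite{BY}, using $P$ to
define a covariant measurement as in \cite{CDS}. The mass of $|P|^2$
outside $\wB_\eps$ is at most $d^{-4}$. That set is $\T$--invariant, so
some homogeneous component $H$ of $P$, normalized in $L^2$, has the same
property. Let $s\leqq t$ be its degree.

Right translation on the homogeneous polynomials of degree $s$ is
equivalent to a subrepresentation of a multiple of $U^{\otimes s}$. So $s$
parallel uses of $U$, with an auxiliary system, take the state
$H\in L^2(\U(d))$ to the state $V\mapsto H(VU)$. Measure the position $V$
and output $V^{-1}$. The output is within $\eps$ of $U$ with probability
at least $1-d^{-4}$. If $U$ has Haar distribution, then so does the
output. If $U$ has distribution $\nu$, then the output distribution is
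within $\delta/2$ of Haar measure in total variation, because discarding
$t-s$ tensor factors does not increase the additive error. The assertion
follows.
\end{proof}

\begin{remark}{\rm
An exact design has error zero in each of these senses. So Theorem
\ref{th-main} shows that the order $t$ in Theorem \ref{th-expander}(1) is
asymptotically sharp for $\eps\leqq\pi/2$. In the same range it shows that
the order in Theorem \ref{th-channel}(1) is sharp to within a factor
$2+o(1)$. That factor appears because the proof uses polynomials in $U$
alone. We do not know whether it can be removed.}\hfill$\diamondsuit$
\end{remark}

\begin{thebibliography}{99}

\bibitem{BY} Z. Brakerski and H. Yuen, \textit{On scalable pseudorandom
unitaries and the unitary synthesis problem}, arXiv:2605.09957 (2026).

\bibitem{CDS} G. Chiribella, G. M. D'Ariano and M. F. Sacchi,
\textit{Optimal estimation of group transformations using entanglement},
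Phys. Rev. A \textbf{72} (2005), 042338.

\bibitem{Cow} M. Cowling, \textit{On the Paley--Wiener theorem}, Invent.
Math. \textbf{83} (1986), 403--404.

\bibitem{FL} G. Fazekas and V. I. Levenshtein, \textit{On upper bounds for
code distance and covering radius of designs in polynomial metric spaces},
J. Combin. Theory Ser. A \textbf{70} (1995), 267--288.

\bibitem{Gon} F. B. Gonzalez, \textit{A Paley--Wiener theorem for central
functions on compact Lie groups}, Contemp. Math. \textbf{278} (2001),
131--136.

\bibitem{HKOT} J. Haah, R. Kothari, R. O'Donnell and E. Tang,
\textit{Query-optimal estimation of unitary channels in diamond distance},
Proc. 64th IEEE Symposium on Foundations of Computer Science, 2023.

\bibitem{Ho} L. H\"ormander, \textit{The Analysis of Linear Partial
Differential Operators I}, Springer, 1983.

\bibitem{Ka} J. Kahn, \textit{Fast rate estimation of a unitary operation
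in $SU(d)$}, Phys. Rev. A \textbf{75} (2007), 022326.

\bibitem{OW} G. \'Olafsson and J. A. Wolf, \textit{The Paley--Wiener
theorem and limits of symmetric spaces}, J. Geom. Anal. \textbf{24}
(2014), 1--31.

\bibitem{OSH} M. Oszmaniec, A. Sawicki and M. Horodecki,
\textit{Epsilon-nets, unitary designs, and random quantum circuits}, IEEE
Trans. Inform. Theory \textbf{68} (2022), 989--1015.

\bibitem{SRS} O. S{\l}owik, O. Reardon-Smith and A. Sawicki,
\textit{Fundamental solutions of the heat equation on unitary groups
establish an improved relation between $\epsilon$-nets and approximate
unitary $t$-designs}, J. Phys. A \textbf{58} (2025).

\bibitem{Wa} J. Watrous, \textit{The Theory of Quantum Information},
Cambridge University Press, 2018.

\bibitem{YRC} Y. Yang, R. Renner and G. Chiribella, \textit{Optimal
universal programming of unitary gates}, Phys. Rev. Lett. \textbf{125}
(2020), 210501.

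\bibitem{Yu} V. A. Yudin, \textit{Covering a sphere and extremal
properties of orthogonal polynomials}, Discrete Math. Appl. \textbf{5}
(1995), 371--379.

\end{thebibliography}

\end{document}
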